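\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:one}}
\newtheorem*{thmB}{Theorem~\ref{thm:zero}}
\newtheorem*{thmC}{Theorem~\ref{thm:inv}}
\newtheorem*{thmD}{Theorem~\ref{thm:curves}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tes}{Tes}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
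\newcommand{\MM}{\mathfrak M}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\od}{\bar d}

\title{Flow polytopes and diagonal harmonics beyond threshold graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros and Morales evaluated the $(q,t)$-Ehrhart function of the flow polytope of a threshold graph at $t=1$, $t=0$ and $t=q^{-1}$. They obtained a Tutte polynomial in the first case and products of $q$-integers in the other two. We extend each evaluation to a larger class of graphs and prove that each class is the largest possible. The formula at $t=q^{-1}$ extends to all graphs whose blocks are comparability graphs of increasing trees, and it admits a refinement with one parameter per vertex. For every other graph and generic netflow, the function has a nonzero root that is not a root of unity. We also show that on the remaining curves $(q,t)=(u^r,u^s)$ only trees have a product formula.
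\end{abstract}

\maketitle

\section{Introduction}

The space $DH_n$ of diagonal harmonics is a bigraded vector space of dimension $(n+1)^{n-1}$, by a theorem of Haiman \cite{Hai}. Haglund \cite{Hag} wrote its Hilbert series as a weighted sum over Tesler matrices, which M\'esz\'aros, Morales and Rhoades \cite{MMR} identified with the lattice points of a flow polytope. In the notation of Section~\ref{sec:prelim}, Haglund's identity reads
\[
\Hilb_{q,t}(DH_n)=\Ehr_{q,t}(\F_{K_{n+1}}(1,\dots,1)).
\]
At $t=1$, $0$ and $q^{-1}$ this polynomial becomes the inversion enumerator of trees, $[n]_q!$ and $q^{-\binom n2}[n+1]_q^{n-1}$, respectively.

Several authors have studied these evaluations on the side of flows. Levande \cite{Lev} treated $t=0$. Armstrong, Garsia, Haglund, Rhoades and Sagan \cite{AGHRS} treated $t=1$ for positive netflows and conjectured a product formula at $t=q^{-1}$. Wilson \cite{Wil} treated binary netflows at $t=0$ and, using signed flows, all integer netflows at $t=1$. These papers concern the complete graph. Liu, M\'esz\'aros and Morales \cite{LMM} proved the conjecture of \cite{AGHRS} and extended all three evaluations to threshold graphs with positive netflows. To our knowledge this is the widest class for which such formulas were known.

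Here we find the exact range of each evaluation. Let $G$ be a simple graph on $0,1,\dots,n$, with each edge directed toward its smaller end. Write $N(i)$ for the set of smaller neighbors of $i$ and $\od_i=|N(i)|$. We always assume that $\od_i\ge1$ for $i\ge1$, since otherwise there are no flows with positive netflow. Put $p(i)=\max N(i)$, and let $h(i)$ be the length of the longest directed path from $i$ to $0$.

\begin{definition}\label{def:classes}
The graph $G$ is
\begin{itemize}
\item \emph{arborescent} if $N(i)=N(p(i))\cup\{p(i)\}$ for all $i\ge1$;
\item \emph{block-arborescent} if each $N(i)$, $i\ge 1$, equals $\{p(i)\}$ or $N(p(i))\cup\{p(i)\}$;
\item \emph{layered} if, for each $i\ge1$, the integers $h(j)$ with $j\in N(i)$ are distinct and consecutive.
\end{itemize}
\end{definition}

Each class contains the previous one. The graphs of \cite{LMM} are the $2^{n-1}$ connected threshold graphs labeled by reverse degree sequence. They are all arborescent. By comparison, there are $n!$ arborescent graphs and $(2n-1)!!$ block-arborescent graphs.

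We begin with $t=1$. Let $\widetilde G$ be the multigraph in which each edge $(i,j)$, $i>j$, has multiplicity $a_i$, and let $t_{\widetilde G}$ be its Tutte polynomial.

\begin{thmA}
Fix $\ba\in\ZZ_{>0}^n$. Then $\Ehr_{q,1}(\F_G(\ba))=t_{\widetilde G}(1,q)$ if and only if $G$ is arborescent.
\end{thmA}

To rule out product formulas we use a generous notion of one. Call a nonzero Laurent polynomial over $\QQ$ \emph{cyclotomic} if all its nonzero roots are roots of unity. Any Laurent polynomial obtained by multiplying and dividing $q$-integers, powers of $q$ and nonzero constants is cyclotomic. A statement holds for \emph{generic} $\ba$ if it holds for all $\ba\in\ZZ_{>0}^n$ outside the zero set of some nonzero polynomial.

\begin{thmB}
If $G$ is layered, then for all $\ba\in\ZZ_{>0}^n$,
\[
\Ehr_{q,0}(\F_G(\ba))=\prod_{i=1}^n q^{h(i)a_i-\od_i}[\od_i]_q.
\]
Otherwise $\Ehr_{q,0}(\F_G(\ba))$ is not cyclotomic for generic $\ba$.
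\end{thmB}

Our main result concerns $t=q^{-1}$. Let $A_i$ be the sum of the $a_j$ over the descendants $j$ of $i$, including $i$, in the tree with parent function $p$. Let $\hat a_i=a_i+\sum_{k:N(k)=\{i\}}A_k$. For arborescent graphs, $\hat a_i=a_i$.

\begin{thmC}
If $G$ is block-arborescent, then for all $\ba\in\ZZ_{>0}^n$,
\[
\Ehr_{q,q^{-1}}(\F_G(\ba))=\prod_{i=1}^n q^{1-A_i}\,\frac{[\od_i]_q\,[\od_i\hat a_i+A_i]_q}{[\od_i+1]_q}.
\]
Otherwise $\Ehr_{q,q^{-1}}(\F_G(\ba))$ is not cyclotomic for generic $\ba$.
\end{thmC}

The formula is a specialization of Theorem~\ref{thm:multi}, in which each vertex has its own parameter $q_i$. It also holds for all $\ba\in\ZZ^n$ when flows are counted with Wilson's signs (Corollary~\ref{cor:signed}). The word ``generic'' cannot be removed from the converse (Example~\ref{ex:cycle}).

Finally, no other monomial curve in the $(q,t)$-plane gives a product formula of interest.

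\begin{thmD}
Let $r,s$ be integers with $r+s\ne0$. If $G$ is a tree, then $\Ehr_{u^r,u^s}(\F_G(\ba))$ is cyclotomic for all $\ba\in\ZZ_{>0}^n$. Otherwise it is not cyclotomic for generic $\ba$.
\end{thmD}

The proof of the $(q,q^{-1})$ formula in \cite{LMM} removes one edge at a time. Ours telescopes a constant term, in the spirit of the methods of Garsia--Haglund--Xin \cite{GHX} and Gorsky--Negu\c t \cite{GN}. For the converses, we use results on Mahler measure to turn cyclotomic values into a factorization that is uniform in $\ba$. We then read the structure of $G$ from that factorization.

Section~\ref{sec:prelim} collects definitions and proves the factorization lemma. Sections~\ref{sec:one}, \ref{sec:zero} and \ref{sec:inv} treat $t=1$, $t=0$ and $t=q^{-1}$. Section~\ref{sec:qt} gives a formula for general $(q,t)$ on block-arborescent graphs and proves Theorem~\ref{thm:curves}. We do not address the positivity conjectures of \cite[\S6]{LMM}.

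\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and their weights}

For $\ba=(a_1,\dots,a_n)$, the \emph{flow polytope} $\F_G(\ba)$ consists of the nonnegative vectors $f=(f_{ij})$, indexed by the edge set $E$, for which outflow minus inflow equals $a_i$ at each vertex $i\ge1$. For integral $\ba$ it is a lattice polytope. Put
\[
M=(1-q)(1-t),\qquad [b]_{q,t}=\frac{q^b-t^b}{q-t},\qquad [b]_q=[b]_{q,1}.
\]
Following \cite{LMM}, the \emph{$(q,t)$-Ehrhart function} is
\[
\Ehr_{q,t}(\F_G(\ba))=\sum_{f\in\F_G(\ba)\cap\ZZ^E}(-M)^{\#\{f_{ij}>0\}-n}\prod_{f_{ij}>0}[f_{ij}]_{q,t}.
\]
It is symmetric in $q$ and $t$. Unless we say otherwise, $\ba\in\ZZ_{>0}^n$. The weights of a single edge have the generating function
\begin{equation}\label{eq:omega}
\omega_{q,t}(x)=1-(1-q)(1-t)\sum_{b\ge1}[b]_{q,t}x^b=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}.
\end{equation}

An \emph{increasing spanning tree} $T$ is a choice of one outgoing edge at each vertex $i\ge1$. It supports a unique flow. The value $\delta_T(i)$ of this flow on the edge leaving $i$ is the sum of $a_j$ over the descendants of $i$ in $T$, including $i$. When $M=0$ only these flows contribute, as in \cite[Proposition~3.10]{LMM}. Thus for every graph,
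\begin{equation}\label{eq:trees}
\Ehr_{q,1}(\F_G(\ba))=\sum_T\prod_{i=1}^n[\delta_T(i)]_q,\qquad \Ehr_{1,0}(\F_G(\ba))=\prod_{i=1}^n\od_i.
\end{equation}
In particular, $P_G(\ba):=\Ehr_{1,1}(\F_G(\ba))=\sum_T\prod_i\delta_T(i)$ is a homogeneous polynomial of degree $n$ with nonnegative coefficients. We also note that
\begin{equation}\label{eq:depth}
\sum_{i=1}^n\delta_T(i)=\sum_{j=1}^n\dep_T(j)\,a_j\le\sum_{j=1}^n h(j)a_j,
\end{equation}
and that some $T$ has $\dep_T(j)=h(j)$ for all $j$.

Throughout, $G'=G-n$ and $\ba'=(a_1,\dots,a_{n-1})$. Let $S_j$ be the operator that increases $a_j$ by one, with $S_0$ the identity. Grouping flows by their values on the edges leaving $n$ gives
\begin{equation}\label{eq:rec}
\Ehr_{q,t}(\F_G(\ba))=[x^{a_n}]\,R(x)\,\Ehr_{q,t}(\F_{G'}(\ba')),
\end{equation}
where the function equals $1$ for $n=0$, and
\begin{equation}\label{eq:R}
R(x)=\sum_{\emptyset\ne J\subseteq N(n)}(-M)^{|J|-1}\prod_{j\in J}\frac{S_jx}{(1-qS_jx)(1-tS_jx)}
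=\frac{\prod_{j\in N(n)}\omega_{q,t}(S_jx)-1}{-M}.
\end{equation}

\subsection{Arborescent and layered graphs}

Call the tree with parent function $p$ the \emph{skeleton} of $G$. Let $D_i$ be the set of descendants of $i$ in the skeleton, including $i$, so that $A_i=\sum_{j\in D_i}a_j$.

An arborescent graph is the comparability graph of its skeleton. The underlying unlabeled graphs are the connected \emph{quasi-threshold}, or \emph{trivially perfect}, graphs. A connected threshold graph labeled as in \cite{LMM} has $N(i)=\{0,\dots,\od_i-1\}$, and this set is a clique. Such a graph is therefore arborescent.

A block-arborescent graph is built by gluing arborescent blocks, each at its least vertex. In such a graph $N(i)$ consists of the $\od_i$ nearest proper ancestors of $i$ in the skeleton. Hence $h$ is the depth in the skeleton, and the graph is layered. Vertex $i$ has $i$ choices for $N(i)$ in an arborescent graph and $2i-1$ in a block-arborescent graph, which gives the counts in the introduction. Further layered graphs include all those with $N(i)=\{i-\od_i,\dots,i-1\}$ for every $i$. All three classes are closed under passing from $G$ to $G'$.

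\subsection{Dependence on the netflow}\label{sec:dep}

In this subsection we specialize $(q,t)$ either to $(u^r,u^s)$ with $r,s\in\ZZ$, or to $(u,0)$. Let
\[
\Lambda=\QQ[u^{\pm1},\,(1-u^k)^{-1}:k\ge1],\qquad \A_n=\Lambda[a_1,\dots,a_n][y_1^{\pm1},\dots,y_n^{\pm1}].
\]
We regard elements of $\A_n$ as functions on $\ZZ^n$ by putting $y_i=u^{a_i}$. They are exponential polynomials, so each is determined by its values on $\ZZ_{>0}^n$.

\begin{lemma}\label{lem:exp}
There is a unique $\E_G\in\A_n$ with $\E_G(\ba)=\Ehr_{q,t}(\F_G(\ba))$ for all $\ba\in\ZZ_{>0}^n$. If $(q,t)=(u,0)$, then setting $a_n=0$ and $y_n=1$ in $\E_G$ gives $u^{-\od_n}[\od_n]_u\,\E_{G'}$.
\end{lemma}

\begin{proof}
Induct on $n$. On the elements $g(\ba')y^v$ with $v$ fixed and $\deg g$ bounded, $S_j$ acts as a power of $u$ times a unipotent operator. So $R(x)\E_{G'}$ is a rational function of $x$ over $\A_{n-1}$. It is regular at infinity, and its denominator is a product of factors $1-u^kx$. Since $u^k-u^l$ is a unit of $\Lambda$ for $k\ne l$, there is a partial fraction expansion
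\begin{equation}\label{eq:pf}
R(x)\E_{G'}=C_\infty+\sum_{k\in\ZZ,\ l\ge1}\frac{C_{kl}}{(1-u^kx)^l}
\end{equation}
with coefficients in $\A_{n-1}$. By \eqref{eq:rec} we may take $\E_G=\sum C_{kl}\binom{a_n+l-1}{l-1}y_n^k$. At $a_n=0$, $y_n=1$ this equals $-C_\infty$, because $R(0)=0$. For $(q,t)=(u,0)$ we have $\omega_{u,0}(\infty)=u^{-1}$, so $C_\infty=\frac{u^{-\od_n}-1}{u-1}\E_{G'}$.
\end{proof}

The \emph{Mahler measure} $\MM(F)$ of a nonzero Laurent polynomial is the geometric mean of $|F|$ on the unit torus. We need three facts about it.

\begin{theorem}\label{thm:mahler}\leavevmode
\begin{enumerate}[(a)]
\item \cite[Theorem~1.1]{AV} If $F$ has one variable and $k+1$ terms, then its coefficients have absolute value at most $2^k\MM(F)$.
\item \cite{Law} Let $F$ have $k$ variables and let $\mathbf b\in\ZZ^k$. Then $\MM(F(u^{b_1},\dots,u^{b_k}))\to\MM(F)$ as the least length of a nonzero integer vector orthogonal to $\mathbf b$ tends to infinity.
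\item \cite{Boyd} If $F$ has integer coefficients and $\MM(F)=1$, then $F$ is, up to sign, a monomial times a product of cyclotomic polynomials $\Phi_\nu$ evaluated at Laurent monomials.
\end{enumerate}
\end{theorem}

Call a subset of $\ZZ_{>0}^n$ \emph{dense} if no nonzero polynomial vanishes on it. Our converses assert that certain sets of netflows are not dense, and the next lemma starts each proof.

\begin{lemma}\label{lem:rigid}
Suppose that $\E_G(\ba)$ is cyclotomic for a dense set of $\ba$.
\begin{enumerate}[(a)]
\item There are $c\in\QQ[\ba]$, $\rho\in\QQ(u)$, integers $e_k$, and vectors $v,v_k\in\ZZ^n$ with $v_k\neq0$, such that
\begin{equation}\label{eq:split}
\E_G=c(\ba)\,\rho(u)\,y^v\prod_k\Phi_{\nu_k}(u^{e_k}y^{v_k}).
\end{equation}
\item The polynomial $\E_G(\ba)|_{u=1}$ is the product of $c(\ba)$ and polynomials of degree at most one. Hence $c$ is constant if $(q,t)=(u,0)$, and homogeneous of degree at most $n$ if $(q,t)=(u^r,u^s)$.
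\item There are $\ba\in\ZZ_{>0}^n$ and $C\ne0$ such that, for all large integers $m$, the leading coefficient of $\E_G(m\ba)$ in $u$ is $\pm Cm^{\deg c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a product $\Delta(u)$ of factors $1-u^k$ that clears denominators. Write
\[
\Delta\E_G=\sum_{w\in W}F_w(\ba)\,(u,y)^w,
\]
where $W\subset\ZZ^{n+1}$ is finite and each $F_w\in\QQ[\ba]$ is nonzero. Discard those $\ba$ for which some $F_w(\ba)$ vanishes or two exponents $w\cdot(1,\ba)$ coincide. The set that remains is dense.

For $\ba$ in this set, $\Delta\E_G(\ba)$ is cyclotomic and has exactly $|W|$ terms. After division by its leading coefficient, it has integer coefficients and Mahler measure $1$. By Theorem~\ref{thm:mahler}(a), there are only finitely many possibilities for the resulting vector of coefficients, indexed by $W$. One such vector $(g_w)$ therefore occurs on a dense set $\mathcal S$. The polynomials $F_w/g_w$ agree on $\mathcal S$, so they all equal one polynomial $c$. Thus $\Delta\E_G=c(\ba)F$, where $F=\sum g_w(u,y)^w$.

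We have $\MM(F(u,u^{a_1},\dots,u^{a_n}))=1$ for $\ba\in\mathcal S$, and $\mathcal S$ is not contained in finitely many hyperplanes. So $\MM(F)=1$ by Theorem~\ref{thm:mahler}(b). Now apply Theorem~\ref{thm:mahler}(c), and absorb the factors that involve only $u$ into $\rho$.

(b) Put $\ell_k(\ba)=e_k+v_k\cdot\ba$, and let $K$ be the number of $k$ with $\nu_k=1$. As $u\to1$, we have $\Phi_1(u^{\ell})/(u-1)\to\ell$, and $\Phi_\nu(u^\ell)\to\Phi_\nu(1)\ne0$ for $\nu>1$. The value $\E_G(\ba)|_{u=1}$ is finite and nonzero, being $\prod\od_i$ or $P_G(\ba)$. Taking $\ba$ with $c(\ba)\prod\ell_k(\ba)\neq0$, we see that $\rho(u)(u-1)^K$ has a finite nonzero limit. So $\E_G(\ba)|_{u=1}$ is a constant multiple of $c(\ba)\prod_{\nu_k=1}\ell_k(\ba)$. The last assertion follows because divisors of homogeneous polynomials are homogeneous.

(c) Choose $\ba$ with $c(\ba)\ne0$ and $v_k\cdot\ba\ne0$ for all $k$. For large $m$, each $\Phi_{\nu_k}(u^{\ell_k(m\ba)})$ has leading coefficient $\pm1$, and $c(m\ba)=m^{\deg c}c(\ba)$.
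\end{proof}

\section{Evaluating the $(q,1)$-Ehrhart function}\label{sec:one}

In this section we decide when the sum \eqref{eq:trees} is a Tutte polynomial. A single netflow is enough to detect the answer. Recall that for a connected multigraph $H$ on $n+1$ vertices,
\[
t_H(1,q)=\sum_B(q-1)^{|B|-n},
\]
where $B$ runs over the edge sets of connected spanning subgraphs.

\begin{theorem}\label{thm:one}
Fix $\ba\in\ZZ_{>0}^n$. Then $\Ehr_{q,1}(\F_G(\ba))=t_{\widetilde G}(1,q)$ if and only if $G$ is arborescent.
\end{theorem}

The ``if'' direction uses the decomposition of Gessel \cite{Ges}, as in the first proof of \cite[Theorem~3.11]{LMM}. For the converse we need the following lemma, which is close to the results on increasing forests and perfect elimination orders in \cite{HMS}.

\begin{lemma}\label{lem:peo}
We have $t_G(1,0)\ge\prod_{i=1}^n\od_i$. If equality holds, then every $N(i)$ is a clique.
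\end{lemma}

\begin{proof}
For a connected loopless multigraph $H$, the number $t_H(1,0)$ is positive and is unchanged by adding parallel edges. By deletion--contraction, it strictly increases when two nonadjacent vertices are joined.

Let $N(n)=\{j_1,\dots,j_d\}$. Applying deletion--contraction to the edges $(n,j_1),\dots,(n,j_d)$ in turn gives $t_G(1,0)=\sum_{k=1}^d t_{G_k}(1,0)$. Here $G_k$ is $G'$ with an additional edge from $j_k$ to $j_l$ for each $l>k$. Hence $t_G(1,0)\ge\od_n\,t_{G'}(1,0)$, with equality only if $N(n)$ is a clique. Induction on $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $G$ be arborescent, and induct on $n$. Removing $0$ from a connected spanning subgraph of $\widetilde G$ leaves components with vertex sets $V_1,\dots,V_k$. Each of them is joined to $0$ by a nonempty subset of the $a(V_l):=\sum_{i\in V_l}a_i$ available edges. Therefore
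\[
t_{\widetilde G}(1,q)=\sum_{\{V_1,\dots,V_k\}}\prod_{l=1}^k[a(V_l)]_q\;t_{\widetilde G[V_l]}(1,q),
\]
summed over partitions of $\{1,\dots,n\}$ into sets that induce connected subgraphs.

A neighbor of a descendant of $\min V_l$ is comparable with $\min V_l$ in the skeleton. By connectedness, all of $V_l$ descends from $\min V_l$. So $G[V_l]$ is arborescent after an order-preserving relabeling. An increasing spanning tree of $G$ amounts to such a partition together with an increasing spanning tree of each $G[V_l]$. The edge from $\min V_l$ to $0$ carries flow $a(V_l)$. Thus the sum \eqref{eq:trees} satisfies the same recurrence, and the two polynomials agree.

Conversely, suppose that they agree. Their constant terms are $\prod\od_i$ and $t_{\widetilde G}(1,0)=t_G(1,0)$, so every $N(i)$ is a clique by Lemma~\ref{lem:peo}. It follows that $\od_i\le h(i)$ and $N(i)\subseteq N(p(i))\cup\{p(i)\}$. By \eqref{eq:depth}, the two degrees are $\sum h(i)a_i-n$ and $\sum\od_ia_i-n$. Hence $\od_i=h(i)$ for all $i$. Then $\od_i\ge h(p(i))+1=\od_{p(i)}+1$, which forces $N(i)=N(p(i))\cup\{p(i)\}$.
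\end{proof}

\section{Evaluating the $(q,0)$-Ehrhart function}\label{sec:zero}

We now turn to $t=0$. An arborescent graph has $h(i)=\od_i$, so the following result contains \cite[Theorem~4.2]{LMM}.

\begin{theorem}\label{thm:zero}
If $G$ is layered, then for all $\ba\in\ZZ_{>0}^n$,
\begin{equation}\label{eq:zero}
\Ehr_{q,0}(\F_G(\ba))=\prod_{i=1}^n q^{h(i)a_i-\od_i}[\od_i]_q.
\end{equation}
Otherwise $\Ehr_{q,0}(\F_G(\ba))$ is not cyclotomic for generic $\ba$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:dep} with $u=q$. If \eqref{eq:zero} holds for $G'$, then $S_j$ multiplies $\E_{G'}$ by $q^{h(j)}$. In that case \eqref{eq:rec} becomes
\begin{equation}\label{eq:g}
\E_G(\ba)=\frac{\E_{G'}(\ba')}{q-1}\,[x^{a_n}]\,\Gamma(x),\qquad \Gamma(x)=\prod_{j\in N(n)}\frac{1-q^{h(j)}x}{1-q^{h(j)+1}x}.
\end{equation}
If $G$ is layered, then $\Gamma$ telescopes to $(1-q^{h(n)-\od_n}x)/(1-q^{h(n)}x)$. The coefficient of $x^{a_n}$ is $q^{h(n)a_n}(1-q^{-\od_n})$, and \eqref{eq:zero} follows by induction.

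Now suppose that $\E_G(\ba)$ is cyclotomic on a dense set. By Lemma~\ref{lem:rigid}, $\E_G$ has the form \eqref{eq:split} with $c=1$. We show by induction on $n$ that this form forces $G$ to be layered. By Lemma~\ref{lem:exp}, the nonzero element $\E_{G'}$ has the same form. So $G'$ is layered, and \eqref{eq:g} holds.

Write $\Gamma$ in lowest terms as
\[
\Gamma(x)=\prod_{l=1}^k\frac{1-q^{\alpha_l}x}{1-q^{\beta_l}x},\qquad \alpha_1\le\dots\le\alpha_k,\quad \beta_1\le\dots\le\beta_k.
\]
Here $\alpha_1=\min_{j\in N(n)} h(j)$ is smaller than every $\beta_l$, and $\beta_k=\max_{j\in N(n)} h(j)+1$ is larger than every $\alpha_l$. A multiple pole would put a positive power of $a_n$ into $\E_G$, so the $\beta_l$ are distinct. Hence
\[
\E_G=\frac{\E_{G'}}{q-1}\sum_{l=1}^k\rho_l\,y_n^{\beta_l},\qquad
\rho_l=\frac{\prod_m(1-q^{\alpha_m-\beta_l})}{\prod_{m\ne l}(1-q^{\beta_m-\beta_l})}.
\]
By \eqref{eq:split}, the coefficients of the highest and lowest powers of $y_n$ differ by a signed monomial. Thus $\rho_k=\pm q^e\rho_1$ for some $e$.

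Suppose that $k\ge2$, and let $\zeta$ be a primitive root of unity of order $\beta_k-\alpha_1$. All the differences $\beta_m-\beta_l$ with $m\ne l$, and all the differences $\alpha_m-\beta_1$, are nonzero and smaller than $\beta_k-\alpha_1$ in absolute value. So $\rho_1(\zeta)\ne0$ while $\rho_k(\zeta)=0$, a contradiction.

Therefore $k=1$. This means that $\sum_{j\in N(n)}(X^{h(j)+1}-X^{h(j)})=X^{\beta_1}-X^{\alpha_1}$. Dividing by $X-1$ shows that the $h(j)$ are distinct and consecutive.
\end{proof}

\section{Evaluating the $(q,q^{-1})$-Ehrhart function}\label{sec:inv}

This section proves our main result.

\begin{theorem}\label{thm:inv}
If $G$ is block-arborescent, then for all $\ba\in\ZZ_{>0}^n$,
\begin{equation}\label{eq:inv}
\Ehr_{q,q^{-1}}(\F_G(\ba))=\prod_{i=1}^n q^{1-A_i}\,\frac{[\od_i]_q\,[\od_i\hat a_i+A_i]_q}{[\od_i+1]_q}.
\end{equation}
Otherwise $\Ehr_{q,q^{-1}}(\F_G(\ba))$ is not cyclotomic for generic $\ba$.
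\end{theorem}

For threshold graphs, cancelling the factors $[\od_i+1]_q$ gives \cite[Theorem~5.2]{LMM}.

\begin{example}
Let $N(1)=\{0\}$, $N(2)=N(3)=\{0,1\}$, $N(4)=\{0,1,2\}$ and $N(5)=\{0,1,3\}$. This graph is arborescent and $2$-connected, but it is not a threshold graph. For $\ba=(1,1,1,1,1)$, formula \eqref{eq:inv} gives $q^{-6}[2]_q[4]_q^2[6]_q$. This is a $q$-analogue of $192$, the number of spanning trees.
\end{example}

\subsection{A product formula with vertex parameters}

Let $G$ be block-arborescent, and attach a power series $\omega_{ij}(x)$ to each edge $(i,j)$, $i>j$. Define
\[
Z=\sum_{f\in\F_G(\ba)\cap\ZZ^E}\ \prod_{(i,j)\in E}[x^{f_{ij}}]\,\omega_{ij}(x).
\]
If every $\omega_{ij}$ is $\omega_{q,t}$, then $Z=(-M)^n\Ehr_{q,t}(\F_G(\ba))$.

No edge enters $D_i$ from outside, and every edge that leaves $D_i$ ends in $N(i)$. For $i\ge1$, let $Z_i$ be the analogous sum over nonnegative integer flows on the edges with tail in $D_i$, having netflow $a_k$ at each $k\in D_i$. In this sum we let a variable $z_j$ record the flow arriving at $j\in N(i)$. Then $Z_i$ is a homogeneous polynomial of degree $A_i$ in these variables. We have $Z=\prod_{p(k)=0}Z_k|_{z_0=1}$, and
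\begin{equation}\label{eq:CT}
Z_i=\CT_{z}\ g_i(z)\prod_{j\in N(i)}\omega_{ij}(z_j/z),\qquad g_i(z)=z^{a_i}\prod_{p(k)=i}Z_k\big|_{z_i=z}.
\end{equation}
Here $\CT_z$ is the constant term, and it imposes the netflow at $i$. Note that $g_i$ is a polynomial in $z$ with $g_i(0)=0$.

\begin{theorem}\label{thm:multi}
Let $G$ be block-arborescent and let $q_0,\dots,q_n$ be indeterminates. Take $\omega_{ij}=\omega_{q_j,\,q_i^{-1}}$, and put $Q_i=\prod_{j\in N(i)}q_j$. Then
\[
Z=\prod_{i=1}^n\phi_i,\qquad\text{where}\quad \phi_i=(1-q_i)(1-Q_i)\,\frac{Q_i^{\hat a_i}-q_i^{-A_i}}{Q_iq_i-1}.
\]
\end{theorem}

\begin{proof}
Call an assignment of values to the variables $z_j$, $j\in J$, a \emph{string with origin $w$} if, for some ordering $j_1,\dots,j_d$ of $J$,
\[
z_{j_1}=w,\quad z_{j_2}=q_{j_1}z_{j_1},\quad\dots,\quad z_{j_d}=q_{j_{d-1}}z_{j_{d-1}}.
\]
We claim that on every string on $N(i)$ with origin $w$,
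\begin{equation}\label{eq:claim}
Z_i=w^{A_i}\prod_{k\in D_i}\phi_k.
\end{equation}
The theorem follows by applying the claim to the children of $0$ with $w=1$.

We prove the claim by downward induction on $i$. Put $\psi(v)=(z-v)/(z-v/q_i)$. By \eqref{eq:omega}, $\omega_{ij}(z_j/z)=\psi(z_j)/\psi(q_jz_j)$. On a string the product in \eqref{eq:CT} therefore telescopes:
\[
\prod_{j\in N(i)}\omega_{ij}(z_j/z)=\frac{\psi(w)}{\psi(Q_iw)}=\omega_{Q_i,\,q_i^{-1}}(w/z).
\]
Since $g_i(0)=0$, the series expansion in \eqref{eq:omega} gives
\begin{equation}\label{eq:two}
Z_i=-(1-Q_i)(1-q_i^{-1})\,\frac{g_i(Q_iw)-g_i(w/q_i)}{Q_i-q_i^{-1}}.
\end{equation}

Let $\Pi=\prod_{k\in D_i\setminus\{i\}}\phi_k$. Each child $k$ of $i$ has either $N(k)=N(i)\cup\{i\}$ or $N(k)=\{i\}$. The value $z_i=Q_iw$ appends $i$ to the end of the string. So children of the first kind see a string with origin $w$, and children of the second kind see a string with origin $Q_iw$. By induction,
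\[
g_i(Q_iw)=Q_i^{\hat a_i}w^{A_i}\,\Pi.
\]
The value $z_i=w/q_i$ puts $i$ at the start of the string. Now every child sees a string with origin $w/q_i$, so
\[
g_i(w/q_i)=q_i^{-A_i}w^{A_i}\,\Pi.
\]
Substituting these two values in \eqref{eq:two} proves \eqref{eq:claim}.
\end{proof}

Setting every $q_i$ equal to $q$ and dividing each $\phi_i$ by $-M=(1-q)^2/q$ proves \eqref{eq:inv}.

\begin{remark}
Put $q_i=e^{\varepsilon x_i}$ and $X_i=\sum_{j\in N(i)}x_j$. The terms of lowest order in $\varepsilon$ in Theorem~\ref{thm:multi} give
\[
\sum_T\prod_{(i,j)\in T}x_j\,\delta_T(i)=\prod_{i=1}^n\frac{X_i(X_i\hat a_i+x_iA_i)}{X_i+x_i}.
\]
For the complete graph, this is the case $y_{i,j}=a_j$ of the hook formula of F\'eray, Goulden and Lascoux \cite[Theorem~1.1]{FGL}.
\end{remark}

\subsection{The converse}

We first show that the value at $q=t=1$ already detects the class.

\begin{lemma}\label{lem:linear}
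The polynomial $P_G$ is a product of linear forms if and only if $G$ is block-arborescent.
\end{lemma}

\begin{proof}
One direction is \eqref{eq:inv} at $q=1$. For the other, we induct on $n$. At $q=t=1$, the recurrence \eqref{eq:rec} reads
\[
P_G(\ba)/a_n=\sum_{j\in N(n)}P_{G'}(\ba'+a_n\mathbf e_j),
\]
where $\mathbf e_j$ is the $j$th unit vector and $\mathbf e_0=0$. Setting $a_n=0$ shows that $P_{G'}$ is a product of linear forms. So $G'$ is block-arborescent, and $P_{G'}=C\prod_{i=1}^{n-1}L_i$ with $L_i=\od_i\hat a_i+A_i$. Here $\hat a_i$, $A_i$ and $D_i$ are computed in $G'$.

Let $\lambda_{ij}=L_i(\mathbf e_j)$. Then
\[
\lambda_{ij}=\begin{cases}
\od_i+1&\text{if $j=i$, or if $j\in D_k$ for some $k$ with $N(k)=\{i\}$,}\\
1&\text{for all other $j\in D_i$,}\\
0&\text{if $j\notin D_i$.}
\end{cases}
\]
This matrix is triangular, so $L_1,\dots,L_{n-1},a_n$ are linearly independent. The linear factors of $P_G/a_n$ restrict at $a_n=0$ to multiples of the $L_i$. Hence there are constants $\gamma_i$ with
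\[
\sum_{j\in N(n)}\prod_{i=1}^{n-1}(L_i+\lambda_{ij}a_n)=\od_n\prod_{i=1}^{n-1}(L_i+\gamma_ia_n).
\]
Comparing the terms that are linear and quadratic in $a_n$, we get
\[
\sum_{j\in N(n)}\lambda_{ij}=\od_n\gamma_i,\qquad \sum_{j\in N(n)}\lambda_{ij}\lambda_{kj}=\od_n\gamma_i\gamma_k\quad(i\ne k).
\]

Let $m=p(n)$. If $m=0$ we are done, so assume $m\geq1$. The only $j\in N(n)$ with $\lambda_{mj}\ne0$ is $j=m$. Thus $\lambda_{mm}=\od_n\gamma_m$, and taking $k=m$ gives $\gamma_i=\lambda_{im}$. That is,
\begin{equation}\label{eq:balance}
\sum_{j\in N(n)}\lambda_{ij}=\od_n\lambda_{im}\qquad(1\le i<n,\ i\ne m).
\end{equation}

We apply \eqref{eq:balance} three times. First, if $i\in N(n)\setminus\{0,m\}$, then the left side is positive, so $m\in D_i$. Thus $N(n)\setminus\{m\}$ consists of ancestors of $m$.

Second, let $i=\min N(m)$ and suppose that $i\ne0$. The child $k$ of $i$ with $m\in D_k$ has $N(k)=\{i\}$. So $\lambda_{im}=\od_i+1$, the largest value that $\lambda_{ij}$ can take. Then \eqref{eq:balance} forces $N(n)\subseteq D_i$. Whether or not $i=0$, we conclude that $N(n)\subseteq N(m)\cup\{m\}$. If $\od_m=1$, this finishes the proof.

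Third, if $\od_m\ge2$, take $i=p(m)$. Then $\lambda_{im}=1$ and $\lambda_{ii}=\od_m$, while $\lambda_{ij}=0$ for all other $j\in N(n)$. So \eqref{eq:balance} gives $\od_n=1$ or $\od_n=\od_m+1$. Hence $N(n)$ is $\{m\}$ or $N(m)\cup\{m\}$.
\end{proof}

The case $(r,s)=(1,-1)$ of the next proposition completes the proof of Theorem~\ref{thm:inv}.

\begin{proposition}\label{prop:conv}
Let $r>0\ge s$. If $\Ehr_{u^r,u^s}(\F_G(\ba))$ is cyclotomic for a dense set of $\ba$, then $G$ is block-arborescent.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rigid}(b) and \ref{lem:linear}, it suffices to show that $c$ is constant. Choose $\ba$ as in Lemma~\ref{lem:rigid}(c), and let $\tau(m)$ be the leading coefficient of $\E_G(m\ba)$. If $s=0$, then $\tau$ is bounded by \eqref{eq:trees}, so $\deg c=0$.

If $s<0$, then $-M[b]_{q,t}$ is monic of degree $rb$ in $u$. The weight of a flow $f$ is therefore monic of degree $r(\sum f_{ij}-n)$. So $\tau(m)$ counts the lattice points in the $m$th dilate of the face of $\F_G(\ba)$ on which $\sum f_{ij}$ is largest. By Ehrhart's theorem \cite[\S4.6]{EC}, $\tau$ is a polynomial with constant term $1$. Since $\tau(m)=\pm Cm^{\deg c}$ for large $m$, again $\deg c=0$.
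\end{proof}

\begin{example}\label{ex:cycle}
The exceptional set of netflows in Theorem~\ref{thm:inv} can be infinite. The $4$-cycle with $N(1)=\{0\}$, $N(2)=\{1\}$ and $N(3)=\{0,2\}$ is not block-arborescent. For $\ba=(1,b,1)$ it has two integer flows, and
\[
\Ehr_{q,t}(\F_G(\ba))=[b+1]_{q,t}\bigl([b]_{q,t}+[b+2]_{q,t}\bigr).
\]
At $t=q^{-1}$ this equals $(q+q^{-1})[b+1]_{q,q^{-1}}^2$, which is cyclotomic for every $b\ge1$.
\end{example}

\subsection{Arbitrary integer netflows}

Let $\ba\in\ZZ^n$. A \emph{signed flow} is a vector $f\in\ZZ^E$ with netflow $a_i$ at each $i\ge1$, such that the edges leaving $i$ carry $k_i\ge1$ nonzero values, all of the same sign $\epsilon_i$. Define
\[
\Tes_G(\ba;q,t)=\sum_f\ \prod_{i=1}^n(-\epsilon_iM)^{k_i-1}\prod_{f_{ij}\ne0}[f_{ij}]_{q,t},
\]
summed over the finitely many signed flows. For positive $\ba$ this is the Ehrhart function. For the complete graph it is Wilson's Tesler function, and the following corollary is a $q$-analogue of his product formula at $q=t=1$ \cite{Wil}.

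\begin{corollary}\label{cor:signed}
If $G$ is block-arborescent, then $\Tes_G(\ba;q,q^{-1})$ equals the right side of \eqref{eq:inv} for all $\ba\in\ZZ^n$.
\end{corollary}

\begin{proof}
Take $(q,t)=(u,u^{-1})$. The right side of \eqref{eq:inv} lies in $\A_n$, so it equals $\E_G$. It remains to show that $\E_G=\Tes_G$ on $\ZZ^n$, which we do by induction on $n$.

In \eqref{eq:pf} we now have $C_\infty=0$, so both functions vanish when $a_n=0$. For $a_n>0$, both are the coefficient of $x^{a_n}$ in the expansion of $R(x)\E_{G'}$ at $x=0$. For $a_n<0$, the formula for $\E_G$ in the proof of Lemma~\ref{lem:exp} gives minus the coefficient of $x^{a_n}$ in the expansion at $x=\infty$. At infinity,
\[
\frac{x}{(1-qx)(1-tx)}=-\sum_{b<0}[b]_{q,t}x^b.
\]
By \eqref{eq:R}, negative values $f_{nj}$ on a set $J\subseteq N(n)$ thus receive the weight $M^{|J|-1}\prod_{j\in J}[f_{nj}]_{q,t}$, as they do in $\Tes_G$.
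\end{proof}

\section{The general $(q,t)$-Ehrhart function}\label{sec:qt}

\subsection{A sum over tableaux}

The recurrence \eqref{eq:CT} can also be solved for general $q$ and $t$. The method is that of \cite{GHX,GN}, where the complete graph leads to sums over standard Young tableaux.

Identify the cell $(k,l)$ of a Young diagram with the monomial $q^kt^l$, so that the first cell is $1$. For a nonempty diagram $\mu$ and an addable cell $\chi$, put
\[
\gamma(\mu,\chi)=\frac{(1-\chi)\prod_{\xi\text{ removable}}(\chi-qt\xi)}{M\chi\prod_{\xi\ne\chi\text{ addable}}(\chi-\xi)}.
\]
A \emph{$G$-tableau} assigns to each $i\ge1$ a diagram $\mu_i$ and a cell $\chi_i$ addable to it. We require that $\mu_i=\{1\}$ if $\od_i=1$, and that $\mu_i=\mu_{p(i)}\cup\{\chi_{p(i)}\}$ otherwise.

\begin{proposition}
If $G$ is block-arborescent and $\ba\in\ZZ_{>0}^n$, then
\[
\Ehr_{q,t}(\F_G(\ba))=\sum_{G\text{-tableaux}}\ \prod_{i=1}^n\gamma(\mu_i,\chi_i)\,\chi_i^{\hat a_i}.
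\]
\end{proposition}

\begin{proof}
Take $\omega_{ij}=\omega_{q,t}$ in \eqref{eq:CT}. The polynomial $Z_i$ is then symmetric, by downward induction on $i$. Let $Z_i(\mu)$ be its value at the cells of a diagram $\mu$ of size $\od_i$. Cancelling factors between neighboring cells gives the standard identity
\[
\prod_{\xi\in\mu}\omega_{q,t}(\xi/z)=\frac{(z-1)\prod_{\xi\text{ removable}}(z-qt\xi)}{\prod_{\xi\text{ addable}}(z-\xi)}.
\]
Since $g_i(0)=0$, the constant term in \eqref{eq:CT} is a sum of residues at the addable cells, namely $-M\sum_\chi\gamma(\mu,\chi)g_i(\chi)$. By homogeneity,
\[
g_i(\chi)=\chi^{\hat a_i}\prod_{p(k)=i,\ \od_k=1}Z_k(\{1\})\prod_{p(k)=i,\ \od_k>1}Z_k(\mu\cup\{\chi\}).
\]
Iterating this recurrence and dividing by $(-M)^n$ gives the formula.
\end{proof}

\subsection{Other specializations}

We close by showing that, among monomial curves, only $qt=1$ gives a product formula for graphs with a cycle.

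\begin{theorem}\label{thm:curves}
Let $r,s$ be integers with $r+s\ne0$. If $G$ is a tree, then $\Ehr_{u^r,u^s}(\F_G(\ba))$ is cyclotomic for all $\ba\in\ZZ_{>0}^n$. Otherwise it is not cyclotomic for generic $\ba$.
\end{theorem}

\begin{proof}
A tree has a single flow, of weight $\prod[A_i]_{u^r,u^s}$, which is cyclotomic. Conversely, suppose that $\E_G(\ba)$ is cyclotomic on a dense set. Using the substitution $u\mapsto u^{-1}$ and the symmetry in $q$ and $t$, we may assume that $r>0$ and $r\ge s$.

We first show that
\begin{equation}\label{eq:graded}
h(i)=h(j)+1\quad\text{for every edge $(i,j)$ with $i>j$.}
\end{equation}
Put $w_T=\prod_i\delta_T(i)$. By \eqref{eq:trees}, \eqref{eq:depth} and symmetry, the logarithmic derivative of $\E_G(\ba)$ at $u=1$ is $\frac{r+s}2(\eta(\ba)-n)$, where
\[
\eta(\ba)=\frac{\sum_Tw_T\sum_j\dep_T(j)a_j}{\sum_Tw_T}.
\]
A cyclotomic $F$ with $F(1)\ne0$ is palindromic, so $F'(1)/F(1)=(\deg F+\ord F)/2$, where $\ord F$ is the lowest exponent in $F$. By \eqref{eq:split}, this quantity agrees with an affine function of $\ba$ on a dense set. The rational function $\eta$ is homogeneous of degree one, so it is a linear form.

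The polynomial $w_T$ has degree $\dep_T(j)$ in $a_j$. Letting $a_j\to\infty$ shows that the coefficient of $a_j$ in $\eta$ is $h(j)$. But $\eta$ is an average, with positive weights, of the quantities in \eqref{eq:depth}. Hence $\dep_T(j)=h(j)$ for all $T$ and $j$. Every edge lies in some $T$, and \eqref{eq:graded} follows.

If $s\le0$, then $G$ is block-arborescent by Proposition~\ref{prop:conv}, and so it is layered. Together with \eqref{eq:graded}, this forces $\od_i=1$ for all $i\geq1$. So $G$ is a tree.

Now let $s>0$. By \eqref{eq:graded}, all flows with netflow $\ba$ have the same total $\sum f_{ij}=\sum h(i)a_i$. The polynomial $-M[b]_{q,t}$ has degree $rb+s$ in $u$. Its leading coefficient is $-1$ if $r>s$ and $-b$ if $r=s$. The polytope $\F_G(\ba)$ has dimension $|E|-n$, and its relative interior consists of the strictly positive flows. So for large $m$, the leading coefficient $\tau(m)$ of $\E_G(m\ba)$ comes exactly from the interior lattice points of $m\F_G(\ba)$. Choose $\ba$ as in Lemma~\ref{lem:rigid}(c), so that $|\tau(m)|=|C|m^{\deg c}$.

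If $r>s$, then $|\tau(m)|$ is the number of these points. By Ehrhart--Macdonald reciprocity \cite[\S4.6]{EC}, it is a polynomial in $m$ of degree $|E|-n$ with constant term $\pm1$. Hence $|E|=n$.

If $r=s$, then $|\tau(m)|$ is the sum of $\prod f_{ij}$ over these points, which has order $m^{2|E|-n}$. Since $\deg c\le n$, we again get $|E|=n$. In both cases $G$ is a tree.
\end{proof}

\end{document}
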